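\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\heading}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip\noindent}
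\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Multiplier ideals and the $V$-filtration]
{Multiplier Ideals and the $V$-Filtration at All Hodge Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the $V$-filtration along an arbitrary closed subscheme of
a smooth variety with ordinary multiplier ideals, on every step of
the Hodge filtration and on differential forms of every degree. Each
comparison contains the theorem of Budur, Musta\c{t}\u{a} and Saito.
The first implies that the minimal exponent of a singular
hypersurface $f=0$ is at most the log canonical threshold of the
ideal generated by the $x_k\,\partial f/\partial x_k$, with an
analogue for complete intersections. It also shows that the minimal
exponent of a general element of a product of two proper ideals is
the log canonical threshold of the product. The second interpolates
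between multiplier ideals and integral closures.
\end{abstract}
\maketitle

\heading{Introduction}
The $V$-filtration of Kashiwara [12] and Malgrange [16] is defined by
differential equations, and multiplier ideals [14] by orders of
vanishing along divisors. Budur and Saito [3] found that, for a
hypersurface, the two agree on the structure sheaf. Budur,
Musta\c{t}\u{a} and Saito [2] proved this for every closed subscheme
of a smooth variety. The structure sheaf, however, is only the first
step of the Hodge filtration of the module carrying the
$V$-filtration. The later steps govern the higher multiplier ideals
[20], [21] and the minimal exponent [5], [20]. On the first step, the
comparison has been extended to singular ambient varieties [11] and
to multivariate filtrations [10]. For the later steps of a
hypersurface there are descriptions by derived direct images [6], [9]
and by poles of zeta functions [8]. Our purpose is to compare all the
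steps with ordinary multiplier ideals, for an arbitrary subscheme.

Let $X$ be a smooth irreducible affine variety of dimension $n$, and
let $Z$ be the subscheme defined by a nonzero ideal
$I=(f_1,\dots,f_r)$. The direct image of $\cO_X$ by the graph
embedding of $f$ is $B=\cO_X[\partial_1,\dots,\partial_r]$. It carries
the filtration $V$ along $X\times\{0\}$, and the Hodge filtration $F$,
which we index by the degree in the $\partial_i$. Let $y_i$ be the
symbol of $\partial_i$, and $S_p$ the space of forms of degree $p$ in
$\bC[y_1,\dots,y_r]$. We study the modules of symbols
$$
G_p^\alpha:=\Gr^F_pV^\alpha B\subset\cO_X\otimes S_p .
$$
Write $\cJ^-(I^\alpha\fa^p)$ for the mixed multiplier ideal
$\cJ(I^{\alpha-\vep}\fa^p)$ with $0<\vep\ll1$. Theorem~1 of [2] says
that $G_0^\alpha=\cJ^-(I^\alpha)$.

A {\it presentation} of $df$ will mean a system of identities
$$
df_i=\sum_{k=1}^m c_{ik}\,db_k\quad(1\le i\le r),
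\qquad b_k,\,c_{ik}\in\cO_X .
$$
No independence of the $b_k$ is required. To a presentation we attach
the ideal $\fa$ generated by $I$ and the products $b_kc_{ik}$, and
the submodule $C\subset\cO_X\otimes S_1$ generated by the
$c_k:=\sum_ic_{ik}y_i$. The latter contains the Jacobian module $J$,
consisting of the $\sum_i\xi(f_i)y_i$ for all vector fields $\xi$.
Any coordinate system gives a presentation, for which
$$
\fa=I+(x_k\,\partial f_i/\partial x_k)_{i,k},\qquad C=J.
$$
In our first main theorem, products are taken in $\cO_X[y]$.

\para{Theorem~1.}
{\it For every presentation of $df$, every $\alpha>0$ and every
$p\ge0$, we have}
$$
\sum_{j=0}^pJ^j\,\cJ^-(I^\alpha I^{p-j})\,S_{p-j}
\ \subset\ G_p^\alpha\ \subset\
\sum_{j=0}^pC^j\,\cJ^-(I^\alpha\fa^{p-j})\,S_{p-j}.
$$

\medskip
For $p=0$ this is the theorem of [2], from which the left inclusion
follows formally. The new assertion is the right inclusion. Both are
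equalities if $C=J$ and $\fa$ is integral over $I$. For ideals
generated by reducible functions, the formula of [2] persists at
every level as a congruence.

\para{Corollary~1.}
{\it Assume that $I$ is generated by products $g_kh_k$ whose factors
all belong to an ideal $\fd$. Then, for any generators $f$ of $I$,
any $\alpha>0$ and any $p\ge0$,}
$$
G_p^\alpha+\fd S_p=\cJ^-(I^{\alpha+p})S_p+\fd S_p .
$$

\medskip
Let $\ta_x(Z)$ denote the minimal exponent at $x$ of a complete
intersection [5]. For a hypersurface it is the smallest root of the
local reduced Bernstein-Sato polynomial $b_f(-s)/(1-s)$. By [2] and
[5], $\min(\ta_x(Z),r)$ is the log canonical threshold $\lct_x(I)$.
Theorem~1 gives information in the whole range.

\para{Theorem~2.}
{\it Assume that $f_1,\dots,f_r$ is a regular sequence, and let
$x\in Z$. Let $h$ be a nontrivial linear combination of the $f_i$,
and suppose $dh=\sum_kc_k\,db_k$ with functions $c_k$ vanishing at
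$x$. Then
$$
\ta_x(Z)\le\lct_x\bigl(I+(b_1c_1,\dots,b_mc_m)\bigr).
$$
In particular, if $x$ is a singular point of a hypersurface $f=0$,
then in any coordinates centered at $x$,}
$$
\ta_x(f)\le\lct_x\Bigl(x_1\frac{\partial f}{\partial x_1},\dots,
x_n\frac{\partial f}{\partial x_n}\Bigr).
$$

\medskip
It follows that $\ta_x(f)\le\lct_x(\fm_xJ_f)$, where $\fm_x$ is the
maximal ideal and $J_f$ the Jacobian ideal. This answers a question
of D.~Kim, see [17].

For $r=1$, the microlocal multiplier ideals [20] are defined by
$G_p^\alpha=(\tV^{p+\alpha}\cO_X)\,y^p$ for $0<\alpha\le1$. An ideal
and its general element have the same multiplier ideals for exponents
less than one. We obtain the following continuation of this fact.

\para{Theorem~3.}
{\it Let $\fb\ne0$ be generated by products $g_kh_k$ whose factors
all belong to an ideal $\fd$, and let $f$ be a general linear
combination of these products. Then, for every $\gamma>0$,
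$$
\cJ^-(\fb^\gamma)\subset\tV^\gamma\cO_X\subset
\sum_{0\le j<\gamma}\fd^j\,\cJ^-(\fb^{\gamma-j}).
$$
In particular, $\ta_x(f)=\lct_x(\fb)$ at every zero $x$ of $\fd$.}

\medskip
This applies to any product $\fb=\fb_1\fb_2$, with
$\fd=\fb_1+\fb_2$.

Our second main theorem concerns differential forms. Let
$\pi:Y\to X$ be a projective log resolution of $I$ which is an
isomorphism over $X\setminus Z$. Write $I\cO_Y=\cO_Y(-D)$ and
$E=D_{\rm red}$, and set
$$
\Omega_\alpha^q=\Omega_Y^q(\log E)(-\lceil\alpha D\rceil).
$$
For $K\subset\{1,\dots,r\}$, put $df_K=\bigwedge_{i\in K}df_i$.

\para{Theorem~4.}
{\it Let $\alpha>0$.

{\rm(i)} A form $\eta\in\Omega_X^q$ belongs to $\pi_*\Omega^q_\alpha$
if and only if
$$
df_K\wedge\eta\in\cJ^-(I^{\alpha+|K|})\,\Omega_X^{q+|K|}
\quad\text{for every }K\subset\{1,\dots,r\}.
$$

{\rm(ii)} For every $p\ge0$ there is an isomorphism
$$
\omega_X\otimes\bigl(G_p^\alpha/
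(JG_{p-1}^\alpha+S_1G_{p-1}^{\alpha+1})\bigr)
\simeq R^p\pi_*\Omega_\alpha^{n-p}.
$$
Thus the left inclusion of Theorem~{\rm1} is an equality for all $p$
and $\alpha$ if and only if $R^p\pi_*\Omega_\alpha^{n-p}=0$ for all
$p>0$ and $\alpha>0$.}

\medskip
The condition in (i) describes the filtration induced on
$\Omega_X^q$ by the $V$-filtration of the de Rham complex of $B$. For
$q=n$ it gives the multiplier ideals. For $q=0$ it gives the integral
closures of the powers of $I$, and hence the following counterpart of
[2, Corollary~2]. Here $b_{f,g}(s)$ is the polynomial defined in [2],
and $X$ is assumed to have coordinates.

\para{Corollary~2.}
{\it A function $g$ is integral over $I^k$, where $k\ge1$, if and
only if, for every $j\ge0$ and every $j\times j$ minor $\Delta$ of the
Jacobian matrix of $f$, all roots of $b_{f,g\Delta}(-s)$ are at least
$k+j$.}

\medskip
Theorem~1 is not an equality in general. We give in (2.2) an exact
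formula for all the $G_p^\alpha$, but it involves hypercohomology.
One might hope that a suitable presentation always turns Theorem~2
into an equality. We disprove this in (4.3), for an isolated surface
singularity. We have not determined the intersection of the upper
bounds in Theorem~1 over all presentations.

Section~1 treats divisors with normal crossings. Section~2 takes
direct images, and gives Theorem~4 together with a vanishing theorem.
Theorems~1--3 are deduced from these in Section~3. Section~4 contains
examples, and Section~5 compares the results and methods with earlier
work.

\para{Convention.}
Varieties are defined over $\bC$, and exponents are rational.
Quasi-coherent sheaves on $X$ are identified with their modules of
sections. Functions on $X$ and their pull-backs to $Y$ have the same
names. The tangent sheaf is denoted by $\Theta$.

\heading{1. The normal crossing case}
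Here we compute the symbols of the $V$-filtration on the resolution,
and relate them to logarithmic forms.

\para{1.1.~The $V$-filtration.}
Let $t_1,\dots,t_r$ be the coordinates of $\bA^r$, so that
$\partial_i=\partial/\partial t_i$. Write $\delta$ for the element
$1$ of $B$. The structure of $\cD_{X\times\bA^r}$-module is
determined by
$$
t_i(g\delta)=f_ig\delta,\qquad
\xi(g\delta)=\xi(g)\delta-\sum_i\xi(f_i)g\,\partial_i\delta
\quad(\xi\in\Theta_X).
\leqno(1.1.1)
$$
Let $V^k\cD$ be spanned over $\cD_X$ by the $t^\mu\partial^\nu$ with
$|\mu|-|\nu|\ge k$. As in [2], the filtration $V$ on $B$ is
left-continuous, $V^k\cD\cdot V^\alpha B\subset V^{\alpha+k}B$, and
$\sum_i\partial_it_i-\alpha$ is nilpotent on $\Gr_V^\alpha B$. Hence
$$
JG_{p-1}^\alpha+S_1G_{p-1}^{\alpha+1}\subset G_p^\alpha .
\leqno(1.1.2)
$$

Put $w=\sum_if_iy_i$. The $y_i$ are treated as constants when we
differentiate, so that $dw=\sum_iy_i\,df_i$. We use on symbols the
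sign convention of right modules, under which a vector field $\xi$
acts on $\Gr^FB=\cO_X[y]$ as multiplication by $\xi w$. Set
$G^\alpha=\bigoplus_pG_p^\alpha$. The corresponding objects for the
functions $f_i$ on $Y$ are denoted by $B_Y$ and $G_Y^\alpha$.

\para{1.2.~Koszul complexes.}
Let $\cP$ be a commutative $\cO_Y$-algebra, $M$ a $\cP$-module, and
$u$ a linear map from a vector bundle $T'$ to $\cP$. We write
$K(T',u;M)$ for the Koszul complex, whose term of degree $-j$ is
$\bigwedge^jT'\otimes M$. Set
$$
T=\Theta_Y(-\log E),\qquad
\cR=\bigoplus_{i\ge0}\cO_Y(-iD)\,S_i\subset\cO_Y[y].
$$
Sections of $T$ preserve the ideal of any effective divisor supported
on $E$. In particular, $dw$ defines a map $T\to\cR$. We shall use the
identifications
$$
\Omega_\alpha^n=\omega_Y(-\lfloor(\alpha-\vep)D\rfloor),\qquad
\Omega_\alpha^{n-j}=\textstyle\bigwedge^jT\otimes\Omega_\alpha^n .
\leqno(1.2.1)
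$$
Let $\cQ\subset\cO_Y[y]$ be the $\cR$-algebra generated by the
$\xi w$ for $\xi\in\Theta_Y$.

\para{1.3.~Proposition.}
{\it For $\alpha>0$ we have
$\omega_Y\otimes G_Y^\alpha=\Omega_\alpha^n\otimes\cQ$, and the
inclusion
$$
K(T,dw;\Omega_\alpha^n\otimes\cR)\longrightarrow
K(\Theta_Y,dw;\omega_Y\otimes G_Y^\alpha)
\leqno(1.3.1)
$$
is a quasi-isomorphism.}

\medskip\noindent
{\it Proof.}
Both assertions are clear outside $E$. Near a point of $E$, take
coordinates in which $D$ is defined by $e=\prod_{k\le l}x_k^{a_k}$,
with $a_k>0$. Write $f_i=eu_i$. We may assume that $u_1$ is a unit.
Then $\cR=\cO_Y[\sigma_1,\dots,\sigma_r]$ with $\sigma_i=ey_i$, and
$w=\sum_iu_i\sigma_i$.

We first show that $\xi\mapsto\xi w$ induces an isomorphism
$$
(\Sym\Theta_Y\otimes\cR)/(\theta-\theta w:\theta\in T)\simeq\cQ,
\leqno(1.3.2)
$$
and that a basis of $T$ gives a regular sequence of relations. Put
$$
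\xi_k=\partial_{x_k}-\sum_i(\partial u_i/\partial x_k)\,\sigma_i .
$$
Then $\Sym\Theta_Y\otimes\cR$ is the polynomial ring over $\cO_Y$ in
$\xi_1,\dots,\xi_n,w,\sigma_2,\dots,\sigma_r$, and the relations are
$$
x_k\xi_k-a_kw\quad(k\le l),\qquad \xi_k\quad(k>l).
$$
Where $e\ne0$, these merely eliminate the $\xi_k$. Together with any
$x_j$, $j\le l$, they define a subset of codimension $n+1$. So they
form a regular sequence, and $e$ is not a zero divisor on the
Cohen--Macaulay quotient. The surjection (1.3.2) is bijective after
inverting $e$, and is therefore bijective.

Let $g=\prod_{k\le l}x_k^{\lceil\alpha a_k\rceil-1}$. For the single
function $e$, it is known that $V^\alpha$ is generated by $g\delta$
over $V^0\cD$ when $\alpha>0$, see [19, 3.4--3.5] and [3, 2.3]. In the
coordinates $t=t_1/u_1$ and $t_i'=t_i-u_it$ $(i\ge2)$, the graph of
$f$ is the graph of $e$ inside $\{t'=0\}$. Denoting its module by
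$B_e$, we have by [2, (2.2.1)]
$$
V^\alpha B_Y=\sum_\nu\partial_{t'}^\nu\,V^{\alpha+|\nu|}B_e
=\sum_\nu\partial_{t'}^\nu\,t^{|\nu|}\,V^\alpha B_e
=V^0\cD\cdot g\delta .
$$
Let $F'_p$ be the image of the operators of order at most $p$ in
$V^0\cD$ acting on $g\delta$. The operator $u_1^{-1}\partial_it_1$
sends $g\delta$ to $eg\,\partial_i\delta$, and we let $\sigma_i$ act
through its symbol. By (1.1.1), $\Gr^{F'}V^\alpha B_Y$ is generated
by $g\delta$ over $\Sym\Theta_Y\otimes\cR$, and the relations in
(1.3.2) annihilate this generator. We obtain maps
$$
\cQ\longrightarrow\Gr^{F'}V^\alpha B_Y\longrightarrow\Gr^FB_Y .
$$
The first is surjective, and the composition is multiplication by
$g$. So the second is injective. It follows that $F'$ is induced by
$F$, and that $G_Y^\alpha=g\cQ$. This is the first assertion.

For the second, let $\cK$ be the Koszul complex of the map
$$
T\oplus\Theta_Y\longrightarrow\Sym\Theta_Y\otimes\cR,\qquad
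(\theta,\xi)\mapsto\theta-\theta w+\xi .
$$
By (1.3.2), the projection $\cK\to K(\Theta_Y,dw;\cQ)$ is a
quasi-isomorphism. The element $(-\theta,\theta)$ is sent to
$\theta w$. Using these elements as a complement of $\Theta_Y$, we
identify $\cK$ with the tensor product of $K(T,dw;\cR)$ and the
Koszul resolution of $\cO_Y$ over $\Sym\Theta_Y$. Thus
$K(T,dw;\cR)\to\cK$ is also a quasi-isomorphism. The composition of
the two maps, tensored with $\Omega_\alpha^n$, is (1.3.1).

\heading{2. Direct images and logarithmic forms}
We now descend to $X$, and prove Theorem~4 and Corollary~2.

\para{2.1.~The bifiltered direct image.}
We use two facts from Saito's theory [19], in the form given in
[2, 3.2 and 3.4]. First, the direct image of $(B_Y;F,V)$ by
$\pi\times id$ is bistrict, so that $\Gr^FV^\alpha$ commutes with its
cohomology, and $V$ induces on the cohomology the filtration of
Kashiwara and Malgrange. Second, this cohomology is the direct sum of
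$(B,F)$, in degree zero, and of modules supported on $X\times\{0\}$.
On the latter, $V^\alpha$ vanishes for $\alpha>0$.

Let $\cS=\Sym\Theta_X$, and let
$\tau:\Theta_Y\to\pi^*\Theta_X\subset\pi^*\cS$ be the differential of
$\pi$. For right modules the direct image is computed by the Spencer
complex, with terms
$\omega_Y\otimes B_Y\otimes\bigwedge^j\Theta_Y\otimes\pi^*\cD_X$.
Applying $\Gr^FV^\alpha$ gives
$$
K(\Theta_Y,dw-\tau;\ \omega_Y\otimes G_Y^\alpha\otimes\pi^*\cS).
\leqno(2.1.1)
$$
So, for $\alpha>0$, the hypercohomology of (2.1.1) is
$\omega_X\otimes G^\alpha$, placed in degree zero.

Let $\omega$ be the space of rational $n$-forms on $X$. At the
generic point of $Y$, the complex (2.1.1) resolves $\omega[y]$ by the
substitution $\xi\mapsto\xi w$ for $\xi\in\Theta_X\subset\cS$. Over
$X\setminus Z$, the identification of the direct image with $B$ is
the identity. Hence the above isomorphism onto
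$\omega_X\otimes G^\alpha\subset\omega[y]$ is restriction to the
generic point, followed by this substitution. In particular, the term
of degree zero of (2.1.1) gives
$$
\Gamma(Y,\Omega_\alpha^n\otimes\cQ)\subset\omega_X\otimes G^\alpha .
\leqno(2.1.2)
$$

\para{2.2.~Proposition.}
{\it For $\alpha>0$, set
$$
K_\alpha=K(T,dw-\tau;\ \Omega_\alpha^n\otimes\cR\otimes\pi^*\cS).
$$
Then $\bH^i(Y,K_\alpha)=0$ for $i\ne0$. Restriction to the generic
point, followed by $\xi\mapsto\xi w$, gives an isomorphism}
$$
\bH^0(Y,K_\alpha)\simeq\omega_X\otimes G^\alpha\subset\omega[y].
$$

\medskip\noindent
{\it Proof.}
Give weight one to the $y_i$, to $\Theta_X\subset\cS$, and to the
generators of the exterior algebras. The complexes $K_\alpha$ and
(2.1.1) are direct sums of their parts of fixed weight. Filter these
parts by the degree in $\cS$. The filtrations are finite, and $\tau$
disappears on the graded pieces. So the inclusion of $K_\alpha$ in
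(2.1.1) is a quasi-isomorphism by (1.3), and (2.1) applies.

\medskip
The part of weight zero is the equality
$G_0^\alpha=\cJ^-(I^\alpha)$ of [2].

\para{2.3.~The de Rham complex.}
Let $N_p$ be the complex whose term of degree $-l$ is
$$
\bigoplus_{j+k=l}\omega_X\otimes
{\textstyle\bigwedge^j}\Theta_X\otimes
{\textstyle\bigwedge^k}\bC^r\otimes G_{p-l}^{\alpha+k},
$$
with the Koszul differential given by the $\xi w$ and the $y_i$. It
is a graded piece for $F$ of $V^\alpha$ of the de Rham complex of
$B$, and it lies in degrees $-p,\dots,0$. We claim that
$$
H^i(Y,\Omega_\alpha^{n-p})\simeq H^{i-p}(N_p)
\quad\text{for }\alpha>0.
\leqno(2.3.1)
$$

Multiplication by $y_i$ maps $K_{\alpha+k+1}$ to $K_{\alpha+k}$, and
commutes with the action of $\cS$. So we can form the double complex
$\cT$ whose column of index $-l$ is
$$
\bigoplus_{j+k=l}\pi^*{\textstyle\bigwedge^j}\Theta_X\otimes
{\textstyle\bigwedge^k}\bC^r\otimes K_{\alpha+k},
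$$
with the Koszul differential of $\Theta_X\subset\cS$ and the $y_i$ in
the horizontal direction. By (2.2) applied to the columns, the
hypercohomology of its part of weight $p$ is the cohomology of $N_p$.

The row of index $-p$ is the tensor product of
$\Omega_\alpha^{n-p}$, the Koszul resolution of $\cO_Y$ over
$\pi^*\cS$, and the complex
$$
\bigoplus_{e\ge0}\cO_Y(-eD)\otimes
\bigl[\,\cdots\to{\textstyle\bigwedge^2}\bC^r\otimes S_{e-2}\to
\bC^r\otimes S_{e-1}\to S_e\bigr].
$$
The summands with $e>0$ are exact. So this row resolves
$\Omega_\alpha^{n-p}$, which has weight $p$. The part of weight $p$
of $\cT$ is therefore quasi-isomorphic to $\Omega_\alpha^{n-p}[p]$,
and (2.3.1) follows.

\para{2.4.~Proof of Theorem~4.}
The isomorphism in (ii) is (2.3.1) with $i=p$. Let $L_p^\alpha$ be
the left-hand side of Theorem~1. Then $L_0^\alpha=G_0^\alpha$, and
$$
L_p^\alpha=JL_{p-1}^\alpha+S_1L_{p-1}^{\alpha+1}\quad(p>0).
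\leqno(2.4.1)
$$
This gives the last assertion of (ii) by induction on $p$.

For (i), take $i=0$ and $p=n-q$ in (2.3.1). We make the isomorphism
explicit over $X\setminus Z$. There $\cT$ is $\omega_X$ tensored with
a Koszul algebra over $\cS[y]$. Its exterior generators $e_\xi$,
$e'_\xi$ and $e''_i$ come from $T$, $\Theta_X$ and $\bC^r$, and their
differentials are $\xi w-\xi$, $\xi$ and $y_i$. Thus
$$
e_\xi+e'_\xi-\sum_i\xi(f_i)e''_i
$$
is a cycle. It projects to $e_\xi$ on the side of the forms, and to
$e'_\xi-\sum_i\xi(f_i)e''_i$ on the side of $N_1$. Taking exterior
products, we see that a $q$-form $\eta$ corresponds to the cycle of
$N_p$ with components $\pm df_K\wedge\eta$.

Now $H^{-p}(N_p)$ is the module of cycles in the torsion-free module
$$
N_p^{-p}=\bigoplus_KG_0^{\alpha+|K|}\,\Omega_X^{q+|K|}.
$$
So a rational form $\eta$ lies in $\Gamma(Y,\Omega_\alpha^q)$ exactly
when all its components $df_K\wedge\eta$ lie in the corresponding
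summands. This proves (i).

\para{2.5.~Corollary.}
{\it Let $\fb$ be an ideal whose zero set lies in $Z$, and assume
$\fb\cO_Y=\cO_Y(-L)$ for a divisor $L$. Then, for $\alpha>0$,}
$$
H^i(Y,\Omega_\alpha^{n-j}(-L))=0\quad\text{for }i>j.
$$

\medskip\noindent
{\it Proof.}
For $L=0$ this follows from (2.3.1), since $N_j$ has no term of
positive degree. In general, write $\alpha=a/e$ with positive
integers $a,e$. The map $\pi$ is a log resolution of $I^a\fb^e$,
whose divisor $aD+eL$ has support $E$. Apply the first case to this
ideal with the exponent $1/e$, noting that
$\lceil(aD+eL)/e\rceil=\lceil\alpha D\rceil+L$.

\para{2.6.~Proof of Corollary~2.}
The integral closure of $I^k$ is
$\pi_*\cO_Y(-kD)=\pi_*\Omega_k^0$. By Theorem~4(i), it contains $g$
exactly when $g\Delta\in\cJ^-(I^{k+j})$ for all $j$ and $\Delta$. By
[2, Corollary~2], a function $g'$ belongs to $\cJ^-(I^\beta)$ exactly
when all roots of $b_{f,g'}(-s)$ are at least $\beta$.

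\heading{3. Proofs of Theorems 1--3}
The classes in (2.2) involve the higher cohomology of the sheaves
$\Omega_\alpha^{n-j}$. We remove this contribution by replacing the
coefficients of the Koszul differential with independent variables.

\para{3.1.~Proof of Theorem~1.}
The left inclusion follows from $L_0^\alpha=G_0^\alpha$, (2.4.1) and
(1.1.2).

The ideals $\fa$ and $\fa+(b_k)$ contain $I$, so their zero sets lie
in $Z$. We may therefore choose $\pi$, still an isomorphism over
$X\setminus Z$, so that
$$
\fa\cO_Y=\cO_Y(-A),\qquad(\fa+(b_k))\cO_Y=\cO_Y(-L_k)
$$
for divisors $0\le L_k\le A\le D$. Since $b_kc_{ik}\in\fa$ and $L_k$
is supported on $E$, we have
$$
c_{ik}\,\cO_Y(-L_k)\subset\cO_Y(-A),\qquad
\theta(b_k)\in\cO_Y(-L_k)\quad(\theta\in T).
\leqno(3.1.1)
$$
Take new variables $z_1,\dots,z_m$ and $v_1,\dots,v_m$, and define
subalgebras of $\cO_Y[y,z,v]$ by
$$
\cP'=\bigoplus_{\nu,\mu}\cO_Y(-|\nu|A)\,y^\nu z^\mu,\qquad
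\cP''=\bigoplus_{\lambda\in\bN^m}
\cO_Y(-\lambda L)\,\cP'\,v^\lambda,
$$
where $\lambda L=\sum_k\lambda_kL_k$. By (3.1.1), the following
complexes are defined:
$$
\aligned
K'&=K\bigl(T,\ {\textstyle\sum_k}(c_k-z_k)\,db_k;\
\Omega_\alpha^n\otimes\cP'\bigr),\\
K''&=K\bigl(T,\ {\textstyle\sum_k}v_k\,db_k;\
\Omega_\alpha^n\otimes\cP''\bigr).
\endaligned
$$

Restriction to the generic point, followed by the substitution
$z_k\mapsto c_k$, gives a map
$$
\phi:\bH^0(Y,K')\longrightarrow\omega[y].
$$
Consider the homomorphism $\cR\otimes\pi^*\cS\to\cP'$ which is the
inclusion on $\cR$, and sends $\xi\in\Theta_X$ to
$\sum_k\xi(b_k)z_k$. Since $dw=\sum_kc_k\,db_k$, it induces a
morphism $K_\alpha\to K'$. Its composition with $z_k\mapsto c_k$ is
the substitution $\xi\mapsto\xi w$. Hence (2.2) gives
$$
\omega_X\otimes G^\alpha\subset\operatorname{Im}\phi .
\leqno(3.1.2)
$$

By (3.1.1), the substitution $v_k\mapsto c_k-z_k$ defines a
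surjection $\cP''\to\cP'$, and hence a surjection of complexes
$\rho:K''\to K'$. For the same reason, $v_k\mapsto v_k-c_k+z_k$ is an
automorphism of the $\cP'$-algebra $\cP''$. So the kernel of
$\cP''\to\cP'$ is
$$
\bigoplus_{\lambda\ne0}\cO_Y(-\lambda L)\,\cP'\,(v-c+z)^\lambda .
$$
The term of degree $-j$ of $\operatorname{Ker}\rho$ is thus a direct
sum of sheaves of the form $\Omega_\alpha^{n-j}(-iA-\lambda L)$ with
$i\ge0$ and $\lambda\in\bN^m$. Their cohomology vanishes in degrees
greater than $j$, by (2.5) applied to
$\fa^i\prod_k(\fa+(b_k))^{\lambda_k}$. Consequently
$\bH^1(Y,\operatorname{Ker}\rho)=0$, and
$$
\rho:\bH^0(Y,K'')\longrightarrow\bH^0(Y,K')
\quad\text{is surjective.}
\leqno(3.1.3)
$$

The composition $\phi\rho$ is restriction to the generic point,
followed by $v_k\mapsto0$ and $z_k\mapsto c_k$. The first of these
substitutions can already be made on $Y$. It maps $K''$ to
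$K(T,0;\Omega_\alpha^n\otimes\cP')$, whose differential is zero. So
$\phi\rho$ factors through
$$
\bigoplus_{j\ge0}H^j(Y,\Omega_\alpha^{n-j}\otimes\cP').
$$
The summands with $j>0$ restrict to zero at the generic point. By
(1.2.1), the summand with $j=0$ is
$$
\bigoplus_{\nu,\mu}\omega_X\otimes
\cJ^-(I^\alpha\fa^{|\nu|})\,y^\nu z^\mu .
$$
Combining this with (3.1.2) and (3.1.3), we obtain
$$
G^\alpha\subset\sum_{\nu,\mu}
\cJ^-(I^\alpha\fa^{|\nu|})\,y^\nu c^\mu .
$$
The part of degree $p$ is the right inclusion of Theorem~1.

\para{3.2.~One linear combination.}
Let $y^0\in\bC^r$ and $h=\sum_iy_i^0f_i$. Suppose only that
$dh=\sum_kc_k\,db_k$ with $b_k,c_k\in\cO_X$, and put
$\fa=I+(b_kc_k)_k$ and $\fc=(c_k)_k$. Then the ideal obtained by
evaluating $G_p^\alpha$ at $y^0$ satisfies
$$
G_p^\alpha(y^0)\subset\sum_{j=0}^p\fc^j\,\cJ^-(I^\alpha\fa^{p-j}).
\leqno(3.2.1)
$$
Indeed, form the complexes of (3.1) with a single variable $u$ in
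place of the $y_i$, and with $c_ku$ in place of $c_k$. Define
$\cR\to\cP'$ by $y_i\mapsto y_i^0u$. This sends $dw$ to
$\sum_kc_ku\,db_k$, so that (3.1.2) holds for the image of $G^\alpha$
in $\cO_X[u]$. The computation of $\operatorname{Im}\phi$ is
unchanged.

\para{3.3.~Proof of Corollary~1.}
Write $f_i=\sum_ka_{ik}g_kh_k$. Then
$$
df_i=\sum_kh_k\,d(a_{ik}g_k)+\sum_ka_{ik}g_k\,dh_k
$$
is a presentation with $\fa=I$ and $C\subset\fd S_1$. In Theorem~1,
the terms with $j=0$ agree, and the other terms lie in $\fd S_p$.

\para{3.4.~Proof of Theorem~2.}
We recall the definition of [5], near $x$. If $\delta\notin V^rB$,
then $\ta_x(Z)$ is the supremum of the $\alpha>0$ with
$\delta\in V^\alpha B$. Otherwise it is the supremum of the numbers
$p+\alpha$ with $p\in\bN$, $r-1<\alpha\le r$ and
$F_pB\subset V^\alpha B$.

Suppose then that $F_pB\subset V^\alpha B$ near $x$, for some $p\ge0$
and $\alpha>0$. Write $h=\sum_iy_i^0f_i$ with $y^0\ne0$. The
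left-hand side of (3.2.1) is the unit ideal at $x$, whereas
$\fc\subset\fm_x$. Therefore
$$
\cJ^-(I^\alpha\fa^p)_x=\cO_{X,x}.
$$
Since $I\subset\fa$, this implies $p+\alpha\le\lct_x(\fa)$, and the
first inequality follows.

For the second, take $b_k=x_k$ and $c_k=\partial f/\partial x_k$. It
remains to see that $f$ is integral at $x$ over the ideal generated
by the $b_kc_k$, since the threshold depends only on the integral
closure. Along an arc $x(t)$ centered at $x$ we have
$$
t\,\frac{d}{dt}f(x(t))=\sum_k
\Bigl(x_k\frac{\partial f}{\partial x_k}\Bigr)(x(t))\,
\frac{t\,x_k'(t)}{x_k(t)},
$$
where the terms with $x_k(t)=0$ are omitted. The left-hand side has
the same order as $f(x(t))$, and the last factors are regular. So the
valuative criterion applies.

\para{3.5.~Proof of Theorem~3.}
Write $\gamma=p+\alpha$ with $0<\alpha\le1$. Differentiating the
products gives a presentation of $df$ with $\fa\subset\fb$ and
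$C\subset\fd y$. Since $f\in\fb$, the right inclusion follows from
Theorem~1.

For the left inclusion, take a log resolution of $\fb$ which is an
isomorphism outside its zero set, and write $\fb\cO_Y=\cO_Y(-A)$. By
Bertini's theorem it is a log resolution of $f$, and $D=A+H$, where
$H$ is smooth and has no common component with $A$. Outside $H$, the
function $f$ generates $\cO_Y(-A)$. Near a point of $H$ there are
coordinates with $f=x^ax_n$, where $x^a$ defines $A$, and
$\partial f/\partial x_n=x^a$. Thus $\cO_Y(-A)\,y\subset\cQ$
everywhere. Since $\alpha\le1$,
$$
\Omega_\alpha^n(-pA)=\omega_Y(-\lfloor(\gamma-\vep)A\rfloor).
$$
So (2.1.2) gives $\cJ^-(\fb^\gamma)\subset\tV^\gamma\cO_X$.

Finally, $\ta_x(f)\ge\gamma$ if and only if $\tV^\gamma\cO_X$ is the
unit ideal at $x$, see [20, (1.3.8)] and [6, Section~2]. At a zero of
$\fd$, the two inclusions show that this happens exactly when
$\cJ^-(\fb^\gamma)$ is the unit ideal, that is, when
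$\lct_x(\fb)\ge\gamma$.

\heading{4. Examples}
These examples show where the bounds are attained, and where they
cannot be.

\para{4.1.~Equality.}
Assume that the integral closure of $I$ is a monomial ideal on
$\bA^n$. It is stable under the $x_k\partial/\partial x_k$, so the
presentation given by the coordinates makes both inclusions of
Theorem~1 equalities.

Next, let $f$ be a general linear combination of monomials generating
an ideal $\fb$. The same presentation has $\fa\subset\fb$ and $C=J$.
The lower bound in (3.5), whose proof applies to any ideal, together
with (1.1.2), shows that the right inclusion of Theorem~1 is an
equality for $0<\alpha\le1$ and all $p$. If $f$ is singular at the
origin, Theorem~2 is then an equality there.

\para{4.2.~The factorization is needed.}
Let $f=x_1^2+x_2^2+x_3^2$, $I=(f)$, and let $\fd$ be the ideal of the
origin. Since $\ta_0(f)=3/2$, we have $y\in G_1^{1/2}$, whereas
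$\cJ^-(I^{3/2})=(f)$. So the hypothesis of Corollary~1 or Theorem~3
cannot be weakened to containment in $\fd^2$. Here the left inclusion
of Theorem~1 is strict.

\para{4.3.~Proposition.}
{\it Let $q=x_2x_3-x_1^2$, and set
$$
P=x_3q^2-2x_1x_2^2q+x_2^5,\qquad f=P+x_3^6 .
$$
Then $f$ has an isolated singularity at $0\in\bA^3$, and
$\ta_0(f)=31/52$. For every identity $df=\sum_kc_k\,db_k$ with
$c_k(0)=0$, the ideal $\fa=(f,b_1c_1,\dots,b_mc_m)$ satisfies
$\lct_0(\fa)>31/52$.}

\medskip\noindent
{\it Proof.}
In the chart $x_3=1$ of the projective plane,
$$
P=(q-x_1x_2^2+x_2^4/2)^2+x_1x_2^6-x_2^8/4 .
$$
So the quintic $P=0$ has a cusp $A_{12}$ at $o=(0:0:1)$, with equation
$u_1^{13}+u_2^2$ in suitable analytic coordinates. This cusp is
unibranch with $\delta$-invariant $6$. By the genus formula, the
quintic is irreducible and has no other singular point.

Blow up $0\in\bA^3$. Let $E_0$ be the exceptional plane, and $H$ the
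strict transform of $f=0$. Near $o$ we have
$$
f=u_3^5\,(u_1^{13}+u_2^2+u_3),\qquad u_3=x_3 .
$$
Thus $H$ is smooth near $E_0$, and meets it transversally outside
$o$. In particular the singularity is isolated. For $\lambda=31/52$,
the crepant pull-back of $\lambda\operatorname{div}(f)$ is
$\frac{51}{52}E_0+\frac{31}{52}H$. The blow-up of $o$ with weights
$(2,13,26)$ is an orbifold log resolution of this pair. Its
exceptional divisor has log discrepancy
$41-26\cdot\frac{82}{52}=0$. The other two coefficients are less than
one. So $\lct_0(f)=\lambda$, and the valuation $v$ of this divisor is
the only divisorial valuation computing the threshold. We have
$v(f)=156$, and $\ta_0(f)=\lambda$ because $\lambda<1$.

Let $v'$ be the monomial valuation with weights $(2,13)$ in
$u_1,u_2$. If $g=\sum_jg_j$ is the expansion of a function in
homogeneous forms, then $v(g)=\min_j(26j+v'(g_j))$. The number
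$v'(g_j)$ is at most the intersection multiplicity of $g_j=0$ with
the quintic at $o$. By B\'ezout's theorem,
$$
v(g)\le31j\quad\text{if }g_j\ne0\text{ and }j\le4.
\leqno(4.3.1)
$$

Suppose $\lct_0(\fa)=\lambda$. A divisor computing this threshold
also computes that of $f$, since $f\in\fa$. Hence $v(b_kc_k)\ge156$
for all $k$. Let $\vartheta$ be the Euler vector field. Then
$v(\vartheta b_k)\ge v(b_k)$, and
$$
5P+6x_3^6=\sum_kc_k\,\vartheta b_k .
$$
All the factors on the right vanish at the origin. Comparing the
terms of degree five, we find $k$ and $1\le j\le4$ such that $c_k$
and $\vartheta b_k$ have nonzero components of degrees $j$ and $5-j$.
By (4.3.1), $v(c_k)+v(\vartheta b_k)\le155$, a contradiction.

\medskip
The quintic is classical, and $f$ is a superisolated singularity in
the sense of Luengo [15].

\heading{5. Relation with earlier results}
We indicate the closest results known to us, and the origin of the
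methods.

\para{5.1.~Logarithmic complexes.}
For one function, the logarithmic resolution of the $V$-filtration in
the normal crossing case is due to Chen and Musta\c{t}\u{a} [6]. They
use it to describe the minimal exponent by higher direct images of
logarithmic forms. The formula for the direct image of $\Gr^FV^\alpha$
of a hypersurface is stated by Davis and Yang [9]. Propositions (1.3)
and (2.2) extend these to arbitrary ideals by means of the
bistrictness theorem of [2]. The passage from this formula to
multiplier ideals in (3.1) is the main new step.

\para{5.2.~Forms and vanishing.}
The idea of recovering a sheaf of forms from the lowest cohomology of
a graded de Rham complex is taken from Kebekus and Schnell [13]. They
use it to decide when a form on a singular space extends to a
resolution. Theorem~4(i) applies it to prescribed orders of vanishing
along an arbitrary ideal. Corollary (2.5) is a variant of the
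vanishing theorems of Steenbrink [22] and of Arapura, Matsuki, Patel
and W{\l}odarczyk [1].

\para{5.3.~Minimal exponents.}
Chen, Dirks and Musta\c{t}\u{a} [4] proved that, at a singular point,
$\ta_x(f)\le(\sum_kw_k)/\operatorname{wt}(f)$ for any positive
weights $w_k$ on the coordinates. This follows from Theorem~2 by
testing the threshold on a monomial valuation, and Theorem~2 allows
every divisorial valuation. In the other direction, Cluckers and
Musta\c{t}\u{a} [7] proved $\ta_x(f)\ge\lct_x(f,J_f^2)$. The
inequality $\ta_x(f)\ge\lct_x(\fb)$ for a general element of an ideal
is known, see [18], so the new part of the last assertion of Theorem~3
is the reverse inequality. For weighted homogeneous isolated
singularities, formulas of the shape in (4.1) are found in [20], [23].

\end{document}
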